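\documentclass[12pt]{amsart}

\usepackage[margin=1in]{geometry}
\usepackage{amssymb,amsmath,amsthm,mathrsfs,enumerate,esint}

\allowdisplaybreaks

\title[A direct proof for Hermite pseudo-multipliers]{A direct proof of the boundedness of pseudo-multipliers on Hermite Besov and Hermite Triebel--Lizorkin spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\sz}{\mathscr{S}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\SM}{\mathcal{S}}
\newcommand{\CN}{\mathcal{C}}
\newcommand{\ip}[1]{\langle #1 \rangle}
\newcommand{\diff}{\triangle}
\newcommand{\vp}{\varphi}
\newcommand{\ve}{\varepsilon}

\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}[section]
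\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Definition}[Theorem]{Definition}
\theoremstyle{definition}
\newtheorem{Remark}[Theorem]{Remark}

\numberwithin{equation}{section}

\begin{document}

\begin{abstract}
Ly and Naibo proved that Hermite pseudo-multipliers with symbols of H\"ormander type are bounded on Hermite Besov and Hermite Triebel--Lizorkin spaces, including spaces of zero and negative smoothness. We give a short proof of their theorems that uses no tiles, frames or molecules. It rests on a commutator identity, integration by parts and a maximal inequality of Peetre type. For symbols of type $(1,\delta)$ with $\delta<1$, it also gives a wider range of parameters. In particular, one spatial derivative and $n+1$ differences of the symbol suffice for boundedness on $L^p(\RR^n)$, $1<p<\infty$.
\end{abstract}

\maketitle

\section{Introduction}\label{sec: intro}

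This note concerns pseudo-multipliers of the Hermite operator
$$\LL=-\Delta+|x|^2,\qquad x\in\RR^n.$$
Let $h_\xi$, $\xi\in\NN_0^n$, be its orthonormal basis of Hermite functions, with eigenvalues $\lambda_\xi=2|\xi|+n$. The pseudo-multiplier with symbol $\sigma:\RR^n\times\NN_0\to\CC$ acts on $f\in\sz(\RR^n)$ by
\begin{equation}\label{eq:T}
T_\sigma f(x)=\sum_{\xi\in\NN_0^n}\sigma(x,\lambda_\xi)\ip{f,h_\xi}h_\xi(x).
\end{equation}

We give a direct proof of the main theorems of Ly and Naibo \cite[Theorems 4.5 and 4.6]{LN}, which bound $T_\sigma$ on the Hermite Besov spaces $B^{p,q}_\alpha(\LL)$ and the Hermite Triebel--Lizorkin spaces $F^{p,q}_\alpha(\LL)$. Both are contained in Theorem~\ref{th:main} (see Corollary~\ref{cor:LN}), which needs less regularity of the symbol when $\delta<1$.

Epperson \cite{Ep} studied $T_\sigma$ on $L^p$ in dimension one, and Bagchi and Thangavelu \cite{BT} did so in all dimensions. Both papers assume that $T_\sigma$ is bounded on $L^2$. Results on spaces of positive smoothness with $1<p,q<\infty$ are due to Bui \cite{Bui} and, for more general operators, to Georgiadis and Nielsen \cite{GN}. The theorems of \cite{LN} reach non-positive smoothness, exponents below one, symbols of type $(1,1)$ and symbols with Gaussian growth. Their proof starts from the frames of Petrushev and Xu \cite{PX}, which are built on a cubature formula and on tiles determined by the zeros of Hermite polynomials. It then introduces molecules with approximately vanishing moments, proves a synthesis theorem for them, and shows that $T_\sigma$ maps frame elements to molecules. We know of no other proof that covers the full range.

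We do not discretize. We estimate the kernel of $\vp_j(\LL)T_\sigma\vp_k(\LL)$, where $\vp_j(\LL)$ are Littlewood--Paley operators, and sum by means of a maximal inequality. Three observations keep the argument short. First, spatial decay of all the kernels follows by induction from one formula for a commutator with $x_i$. Second, decay in $|j-k|$ comes from moving a power of $\LL$ from the higher frequency onto the lower one, so neither Taylor expansions nor moments are needed. Third, the cancellation condition of \cite{LN} is needed only for a uniform bound on the kernel, since the size estimate already suffices far from the diagonal. The molecular theorems of \cite{LN} are neither used nor reproved.

Several of the ideas have earlier sources. The general scheme is the Euclidean one based on Peetre's maximal function \cite{Pe}; see Marschall \cite{Mar} and Johnsen \cite{Jo}. Lemma~\ref{lem:max} adapts a standard argument from that theory, and the range in Theorem~\ref{th:main}(a) is the analogue of the one for nonregular symbols in \cite{Mar}. Estimates like Lemma~\ref{lem:kernel} are proved in \cite{PX,LN} from the summation-by-parts formula of Thangavelu \cite{Th}. Commutators with creation and annihilation operators appear in this subject in Mauceri \cite{Mau} and in \cite{BT}. The integration by parts and the use of the Cauchy--Schwarz inequality that lead to \eqref{eq:uniform} are adapted from the proof of \cite[Theorem 4.4]{LN}.

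Section~\ref{sec: prelim} collects the background. Section~\ref{sec: kernels} contains the kernel estimate and the maximal estimate. The main theorem is stated and proved in Section~\ref{sec: PDOs} and is applied to Lebesgue and Hardy spaces in Section~\ref{sec: applications}. The appendix contains an elementary averaging lemma.

\medskip

\textbf{Notation:} We write $\NN_0=\NN\cup\{0\}$ and $\diff F(\lambda)=F(\lambda+1)-F(\lambda)$, and $\fint_E$ denotes the average over $E$. The kernel of an operator $S$ is $S(x,y)$. The letters $j,k$ denote positive integers. Constants implicit in $\lesssim$ never depend on $j$, $k$, $\lambda$, $f$ or points of $\RR^n$.

\section{Preliminaries}\label{sec: prelim}

Each $h_\xi$ is a real polynomial times $e^{-|x|^2/2}$. The operators $A_i=x_i-\partial_i$ and $A_i^*=x_i+\partial_i$ satisfy
\begin{equation}\label{eq:ladder}
A_ih_\xi=\sqrt{2\xi_i+2}\,h_{\xi+e_i},\qquad A_i^*h_\xi=\sqrt{2\xi_i}\,h_{\xi-e_i}.
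\end{equation}
There is $\vartheta>0$ such that, uniformly in $N\in\NN$,
\begin{equation}\label{eq:diag}
\sum_{|\xi|\le N}h_\xi(x)^2\lesssim
\begin{cases}
N^{n/2}&\text{for all }x,\\
e^{-2\vartheta|x|^2}&\text{if }|x|^2\ge 4N+2.
\end{cases}
\end{equation}
Indeed, Mehler's formula \cite{Th} bounds the sum by $e^{t(2N+n)}(2\pi\sinh 2t)^{-n/2}e^{-|x|^2\tanh t}$ for every $t>0$, and one takes $t=1/N$ and $t=1$. As in \cite{LN}, we fix any $\vartheta$ for which \eqref{eq:diag} holds. The case $N=1$ shows that $\vartheta<1/2$.

Let $\Gamma_k(x)=1$ if $|x|^2<\frac52 4^k$, and $\Gamma_k(x)=e^{\vartheta|x|^2}$ otherwise. For each fixed $c\ge0$,
\begin{equation}\label{eq:Gamma}
\sum_{\lambda_\xi\le 4^k+c}h_\xi(x)^2\lesssim 2^{kn}\,\Gamma_k(x)^{-2}.
\end{equation}
To see this, use \eqref{eq:diag} with $N=\lceil(4^k+c)/2\rceil$. In the remaining range $\frac52 4^k\le|x|^2<4N+2$, both $k$ and $x$ are bounded in terms of $c$, so $\Gamma_k(x)\lesssim1$ there.

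Let $\PP_d$ be the linear span of the products of at most $d$ of the operators $x_i$, $\partial_i$, or equivalently of the operators $A_i$, $A_i^*$. Put $\PP_{-1}=\{0\}$. If $V\in\PP_d$, then $[V,x_i]\in\PP_{d-1}$, and the product rule takes the form
\begin{equation}\label{eq:leibniz}
V(sv)=\sum_{|\nu|\le d}(\partial^\nu s)\,V_\nu v,\qquad V_\nu\in\PP_{d-|\nu|}.
\end{equation}
The operator $\LL^N$ is a linear combination of products of $2N$ factors $x_i$, $\partial_i$. Moving the first $N$ factors of each product across an integral gives finitely many $U_\ell,V_\ell\in\PP_N$ such that
\begin{equation}\label{eq:green}
\int(\LL^Nv)\,w=\sum_\ell\int(U_\ell v)(V_\ell w)
\end{equation}
whenever $v\in\sz(\RR^n)$ and $w\in C^N(\RR^n)$ has bounded derivatives of orders $0,\dots,N$.

Set $\Phi_k^a(x)=2^{kn}(1+2^k|x|)^{-a}$. For $a,b>n$ and $j\le k$ we have
\begin{gather}
\Phi_k^a(x)\lesssim 2^{-(k-j)(a-n)}\Phi_j^a(x)\qquad\text{if }2^j|x|\ge1,\label{eq:tail}\\
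\Phi_j^a*\Phi_k^b\lesssim\Phi_j^a+\Phi_k^b,\qquad\qquad \Phi_j^a*\Phi_k^a\lesssim\Phi_j^a.\label{eq:conv}
\end{gather}
The bound \eqref{eq:tail} is immediate. The first bound in \eqref{eq:conv} holds because $|x-z|\ge|x|/2$ or $|z|\ge|x|/2$ for every $z$. The second follows from the first and \eqref{eq:tail} if $2^j|x|\ge1$, and from $\|\Phi_j^a\|_\infty\|\Phi_k^a\|_1\lesssim2^{jn}$ otherwise.

\subsection{Hermite Besov and Hermite Triebel--Lizorkin spaces}

Fix a real $\vp\in C^\infty(\RR)$ supported in $[\frac16,1]$ such that the functions $\vp_j(\lambda)=\vp(4^{-j}\lambda)$ satisfy $\sum_{j\ge1}\vp_j(\lambda)^2=1$ for $\lambda\ge1$. For $f\in\sz'(\RR^n)$, let
$$f_j=\vp_j(\LL)f=\sum_\xi\vp_j(\lambda_\xi)\ip{f,h_\xi}h_\xi.$$
This is a finite sum. No low-frequency term is needed, because $\lambda_\xi\ge1$.

\begin{Definition}[Hermite distribution spaces]
Let $\alpha\in\RR$ and $0<p,q\le\infty$. The spaces $B^{p,q}_\alpha(\LL)$ and, for $p<\infty$, $F^{p,q}_\alpha(\LL)$ consist of those $f\in\sz'(\RR^n)$ for which the respective quasi-norm is finite:
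$$\|f\|_{B^{p,q}_\alpha}=\big\|\{2^{j\alpha}f_j\}_j\big\|_{\ell^q(L^p)},\qquad
\|f\|_{F^{p,q}_\alpha}=\big\|\{2^{j\alpha}f_j\}_j\big\|_{L^p(\ell^q)}.$$
\end{Definition}

These spaces are complete, embed continuously in $\sz'(\RR^n)$, and do not depend on the cutoff; see \cite{PX}, \cite[Section 2.2]{LN} and, for the last point, Remark~\ref{rem:cutoff}. We write $A^{p,q}_\alpha$ for either space and $X$ for the corresponding space $\ell^q(L^p)$ or $L^p(\ell^q)$. Put
$$n_{p,q}=\frac{n}{\min\{1,p\}}\quad\text{if }A=B,\qquad n_{p,q}=\frac{n}{\min\{1,p,q\}}\quad\text{if }A=F.$$

Let $\MM$ be the Hardy--Littlewood maximal operator and $\MM_rv=(\MM|v|^r)^{1/r}$. The maximal theorem and the Fefferman--Stein inequality \cite{FS} give
\begin{equation}\label{eq:FS}
\|\{\MM_rv_j\}_j\|_X\lesssim\|\{v_j\}_j\|_X\qquad\text{if }0<r<n/n_{p,q}.
\end{equation}

\section{Kernel and maximal estimates in the Hermite setting}\label{sec: kernels}

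Both estimates in this section concern multipliers that do not depend on $x$.

\begin{Lemma}[Kernel estimate]\label{lem:kernel}
Let $K,d\in\NN_0$, $c\ge0$ and $V\in\PP_d$. Suppose that $F:\ZZ\to\CC$ vanishes for $\lambda>4^k+c$ and that $|\diff^\kappa F|\le4^{-k\kappa}$ for $0\le\kappa\le K$. Then the kernel of $VF(\LL)$ satisfies
$$\Big|\sum_\xi F(\lambda_\xi)\,Vh_\xi(x)\,h_\xi(y)\Big|\lesssim 2^{kd}\,\Gamma_k(x)^{-1}\,\Phi_k^K(x-y),$$
with a constant independent of $F$.
\end{Lemma}

\begin{proof}
We use induction on $K$, for all $d$, $c$ and $V$ at once.

Let $K=0$. We may assume that $V$ is a product of at most $d$ of the operators $A_i$, $A_i^*$. By \eqref{eq:ladder}, $Vh_\xi=c_\xi h_{\xi+\omega}$ for a fixed $\omega\in\ZZ^n$, where $|c_\xi|\lesssim\lambda_\xi^{d/2}$ and $c_\xi=0$ if $\xi+\omega\notin\NN_0^n$. The Cauchy--Schwarz inequality and \eqref{eq:Gamma} give the bound $2^{k(d+n)}\Gamma_k(x)^{-1}$, as required.

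Let $K\ge1$. By \eqref{eq:ladder}, $F(\LL)A_i=A_iF(\LL+2)$ and $F(\LL)A_i^*=A_i^*F(\LL-2)$. Since $2x_i=A_i+A_i^*$, it follows that
\begin{equation}\label{eq:comm}
[VF(\LL),x_i]=[V,x_i]F(\LL)+VA_iF_+(\LL)+VA_i^*F_-(\LL),
\end{equation}
where $F_\pm(\lambda)=\frac12\big(F(\lambda\pm2)-F(\lambda)\big)$. The functions $F$ and $4^kF_\pm$ satisfy the hypotheses with $K-1$ and $c+2$. Also $[V,x_i]\in\PP_{d-1}$ and $VA_i,VA_i^*\in\PP_{d+1}$. By induction, the kernel of each term on the right of \eqref{eq:comm} is bounded by a multiple of $2^{k(d-1)}\Gamma_k(x)^{-1}\Phi_k^{K-1}(x-y)$. The kernel of the left side is $(y_i-x_i)$ times that of $VF(\LL)$. Summing over $i$ and adding the inductive bound for $VF(\LL)$ itself, we get
$$(1+2^k|x-y|)\,\big|(VF(\LL))(x,y)\big|\lesssim2^{kd}\,\Gamma_k(x)^{-1}\Phi_k^{K-1}(x-y).\qedhere$$
\end{proof}

If $\phi\in C_c^\infty(\RR)$, then $|\diff^\kappa[\phi(4^{-j}\cdot)]|\le4^{-j\kappa}\|\phi^{(\kappa)}\|_\infty$. Taking $\phi(\lambda)=\lambda^{-l}\vp(\lambda)$, we obtain from Lemma~\ref{lem:kernel} that
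\begin{equation}\label{eq:phi}
\big|V_z\big[(\LL^{-l}\vp_j(\LL))(x,z)\big]\big|\lesssim2^{j(d-2l)}\Phi_j^a(x-z)\qquad\text{for }V\in\PP_d,\ l\in\NN_0,\ a>0.
\end{equation}
Here we used that the kernel of $\LL^{-l}\vp_j(\LL)$ is symmetric.

\begin{Lemma}[Maximal estimate]\label{lem:max}
Let $0<r\le1$, $a>n/r$ and $j\le k$. If $f$ is a linear combination of the $h_\xi$ with $\lambda_\xi\le4^k$, then
$$\int\Phi_j^a(x-y)|f(y)|\,dy\lesssim2^{(k-j)(n/r-n)}\MM_rf(x).$$
\end{Lemma}

\begin{proof}
Fix $x$ and set $v(y)=|f(y)|(1+2^j|x-y|)^{-a}$ and $I=2^{kn}\int v<\infty$. Choose $\phi\in C_c^\infty((-4,4))$ equal to $1$ on $[0,1]$. Then $f=\phi(4^{-k}\LL)f$, so Lemma~\ref{lem:kernel}, used at level $k+1$, gives $|f|\lesssim\Phi_k^a*|f|$. Since
$$1+2^j|x-z|\le(1+2^j|x-y|)(1+2^k|y-z|),$$
this implies $\|v\|_\infty\lesssim I$. Splitting into dyadic annuli around $x$ and using $ar>n$, we also have $\int v^r\lesssim2^{-jn}(\MM_rf(x))^r$. Therefore
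$$I\le\|v\|_\infty^{1-r}\,2^{kn}\int v^r\lesssim I^{1-r}\,2^{(k-j)n}(\MM_rf(x))^r,$$
so $I\lesssim2^{(k-j)n/r}\MM_rf(x)$. The integral in the statement equals $2^{-(k-j)n}I$.
\end{proof}

\section{Hermite pseudo-multipliers}\label{sec: PDOs}

In Section~\ref{sec: symbols} we define the symbols and estimate the kernel of $\vp_j(\LL)T_\sigma\vp_k(\LL)$. In Section~\ref{sec: main} we deduce the main theorem.

\subsection{Classes of symbols and almost orthogonality}\label{sec: symbols}

Let $g(x,\lambda)=1$ if $|x|^2<16\lambda$, and $g(x,\lambda)=e^{\vartheta|x|^2}$ otherwise.

\begin{Definition}[Symbols with growth]\label{def:S}
Let $m\in\RR$, $0\le\delta\le1$ and $\K,\N\in\NN$. We write $\sigma\in\SM^{m,\K,\N}_\delta$ if $\sigma(\cdot,\lambda)\in C^\N(\RR^n)$ for every $\lambda\in\NN_0$ and
$$|\partial_x^\nu\diff_\lambda^\kappa\sigma(x,\lambda)|\lesssim g(x,\lambda)(1+\sqrt\lambda)^{m-2\kappa+\delta|\nu|}\qquad\text{for }|\nu|\le\N,\ 0\le\kappa\le\K.$$
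\end{Definition}

This class contains the class $\SM^{m,\K,\N}_{1,\delta}$ of \cite{LN}. There $g$ is replaced by a function that, for some $\ve>16$ and $0\le\varkappa<1$, is $O(1)$ for $|x|^2<\ve\lambda$ and $O(e^{\varkappa\vartheta|x|^2})$ elsewhere. Any such function is $O(g)$.

\begin{Definition}[Cancellation class, \cite{LN}]\label{def:C}
Let $m\in\RR$, $M\in\NN_0$, $D=2\lfloor(n+M)/2\rfloor+2$ and $\varrho(x)=(1+|x|)^{-1}$. We write $\sigma\in\CN^{m,M}$ if the weak derivatives of $\sigma(\cdot,\lambda)$ satisfy
$$\Big(\fint_{B(x,\varrho(x))}|\partial_y^\gamma\sigma(y,\lambda)|^2\,dy\Big)^{1/2}\lesssim(1+\sqrt\lambda)^m\varrho(x)^{-|\gamma|}\qquad\text{for }|\gamma|\le D.$$
\end{Definition}

Note that $D$ is even and $D\ge n+M+1$.

Fix $\sigma\in\SM^{m,\K,\N}_\delta$, and let $\sigma_k(x,\lambda)=\sigma(x,\lambda)\vp_k(\lambda)$ and $T_k=T_{\sigma_k}$. The operator $T_k$ has finite rank. From the definitions of $g$ and $\Gamma_k$,
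\begin{equation}\label{eq:gGamma}
g(x,\lambda)\le\Gamma_k(x)\qquad\text{if }\lambda\ge\tfrac5{32}4^k.
\end{equation}
Since $\frac5{32}<\frac16$, this applies on the support of $\vp_k$. With \eqref{eq:Gamma}, it gives $|\sigma(x,\lambda_\xi)h_\xi(x)|\lesssim\lambda_\xi^{m/2+n/4}$. The Hermite coefficients of a Schwartz function decay rapidly, so \eqref{eq:T} converges absolutely and uniformly, and
\begin{equation}\label{eq:decomp}
T_\sigma f=\sum_{k\ge1}T_kf_k\qquad\text{for }f\in\sz(\RR^n).
\end{equation}

\begin{Lemma}[Size estimate]\label{lem:size}
If $|\nu|\le\N$, $l\in\NN_0$ and $V\in\PP_d$, then
$$\Big|\sum_\xi\lambda_\xi^{-l}\,\partial_z^\nu\sigma_k(z,\lambda_\xi)\,Vh_\xi(z)\,h_\xi(y)\Big|\lesssim2^{k(m+\delta|\nu|+d-2l)}\,\Phi_k^\K(z-y).$$
\end{Lemma}

\begin{proof}
Fix $z$ and let $F(\lambda)=\lambda^{-l}\partial_z^\nu\sigma_k(z,\lambda)$, extended by zero to $\lambda\le0$. We claim that
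$$|\diff^\kappa F|\lesssim\Gamma_k(z)\,2^{k(m+\delta|\nu|-2l)}\,4^{-k\kappa}\qquad\text{for }0\le\kappa\le\K.$$
For $\kappa=0$ this follows from \eqref{eq:gGamma}. In general, $\diff^\kappa F(\lambda)$ vanishes unless $\frac164^k-\K\le\lambda\le4^k$. If $\frac164^k-\K\ge\frac5{32}4^k$, the claim follows from the product rule for differences, Definition~\ref{def:S} and \eqref{eq:gGamma}. For the finitely many other $k$, it follows from the case $\kappa=0$. Now apply Lemma~\ref{lem:kernel} to a multiple of $F$ and evaluate at $x=z$. The factors $\Gamma_k(z)$ cancel.
\end{proof}

Let $G_{jk}$ denote the kernel of $\vp_j(\LL)T_k$.

\begin{Theorem}[Almost orthogonality]\label{th:AO}
Let $\sigma\in\SM^{m,\K,\N}_\delta$ with $\K>n$. Then
\begin{align}
|G_{jk}(x,y)|&\lesssim2^{km}\,2^{-(j-k)\N}\,\Phi_k^\K(x-y)&&\text{if }j\ge k,\label{eq:high}\\
|G_{jk}(x,y)|&\lesssim2^{km}\,2^{-(k-j)\beta}\,\Phi_j^\K(x-y)&&\text{if }j<k,\label{eq:low}
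\end{align}
where $\beta=(1-\delta)\N$. If also $\sigma\in\CN^{m,M}$, then \eqref{eq:low} holds for every $\beta<\min\{\K,D\}-n$.
\end{Theorem}

\begin{proof}
Fix $x$ and $j$, and write $u_l(z)=(\LL^{-l}\vp_j(\LL))(x,z)$. Then
\begin{equation}\label{eq:G}
G_{jk}(x,y)=\sum_\xi h_\xi(y)\int u_0(z)\,\sigma_k(z,\lambda_\xi)\,h_\xi(z)\,dz,
\end{equation}
and the sum is finite. Since $\vartheta<1/2$, the functions $\sigma_k(\cdot,\lambda_\xi)h_\xi$ and $\sigma_k(\cdot,\lambda_\xi)u_0$ have bounded derivatives up to order $\N$. Either may therefore serve as $w$ in \eqref{eq:green}.

\medskip
\underline{Case 1: $j\ge k$.} Substitute $u_0=\LL^\N u_\N$ in \eqref{eq:G} and apply \eqref{eq:green} and \eqref{eq:leibniz}. This writes $G_{jk}(x,y)$ as a fixed finite sum of terms
$$\int Uu_\N(z)\sum_\xi\partial_z^\nu\sigma_k(z,\lambda_\xi)\,Vh_\xi(z)\,h_\xi(y)\,dz,\qquad U\in\PP_\N,\quad V\in\PP_{\N-|\nu|}.$$
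By \eqref{eq:phi} and Lemma~\ref{lem:size}, each term is bounded by a multiple of
$$2^{-j\N}\,2^{k(m+\N-(1-\delta)|\nu|)}\,\Phi_j^\K*\Phi_k^\K(x-y).$$
Since $\delta\le1$, the estimate \eqref{eq:high} follows from \eqref{eq:conv}.

\medskip
\underline{Case 2: $j<k$ and $\beta=(1-\delta)\N$.} Substitute instead $h_\xi=\lambda_\xi^{-\N}\LL^\N h_\xi$ in the integral in \eqref{eq:G}. Now \eqref{eq:green} and \eqref{eq:leibniz} give the terms
$$\int Uu_0(z)\sum_\xi\lambda_\xi^{-\N}\partial_z^\nu\sigma_k(z,\lambda_\xi)\,Vh_\xi(z)\,h_\xi(y)\,dz,\qquad U\in\PP_{\N-|\nu|},\quad V\in\PP_\N.$$
By the same estimates, each is bounded by a multiple of $2^{j(\N-|\nu|)}2^{k(m+\delta|\nu|-\N)}\Phi_j^\K(x-y)$. This gives \eqref{eq:low}, because
$$j(\N-|\nu|)+k(\delta|\nu|-\N)=-(k-j)(\N-|\nu|)-k(1-\delta)|\nu|\le-(k-j)(1-\delta)\N.$$

\medskip
\underline{Case 3: $j<k$ and $\sigma\in\CN^{m,M}$.} We first prove the uniform bound
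\begin{equation}\label{eq:uniform}
|G_{jk}(x,y)|\lesssim2^{km}\,2^{-(k-j)(D-n)}\,2^{jn}.
\end{equation}
Write $h_\xi=\lambda_\xi^{-D/2}\LL^{D/2}h_\xi$ and move all of $\LL^{D/2}$ onto $u_0\sigma_k(\cdot,\lambda_\xi)$. This is allowed because the weak derivatives of $\sigma(\cdot,\lambda_\xi)$ up to order $D$ have $L^2$ norms on unit balls that grow at most polynomially. By \eqref{eq:leibniz}, the integral in \eqref{eq:G} equals
$$\lambda_\xi^{-D/2}\vp_k(\lambda_\xi)\sum_{|\gamma|\le D}\int U_\gamma u_0(z)\,\partial_z^\gamma\sigma(z,\lambda_\xi)\,h_\xi(z)\,dz,\qquad U_\gamma\in\PP_{D-|\gamma|}.$$
Applying \eqref{eq:phi} to $U_\gamma$ and to $z_i^{|\gamma|}U_\gamma\in\PP_D$, we get
$$|U_\gamma u_0(z)|\lesssim2^{jD}(2^j+|z|)^{-|\gamma|}\,\Phi_j^{n+1}(x-z).$$
Let $d\mu(z)=\Phi_j^{n+1}(x-z)\,dz$, a measure of bounded total mass. By the Cauchy--Schwarz inequality in $L^2(\mu)$ and Lemma~\ref{lem:average}, the integral in \eqref{eq:G} is bounded by a multiple of $2^{km}2^{-(k-j)D}\|h_\xi\|_{L^2(\mu)}$. Moreover, by \eqref{eq:Gamma},
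$$\sum_{\lambda_\xi\le4^k}|h_\xi(y)|\,\|h_\xi\|_{L^2(\mu)}\le\Big(\sum_{\lambda_\xi\le4^k}h_\xi(y)^2\Big)^{1/2}\Big(\int\sum_{\lambda_\xi\le4^k}h_\xi^2\,d\mu\Big)^{1/2}\lesssim2^{kn}.$$
This proves \eqref{eq:uniform}.

Given $\beta<\min\{\K,D\}-n$, choose $\eta>0$ with $D-n-\eta\K\ge\beta$, and then $a\ge\K$ with $\eta(a-\K)\ge\beta$. If $2^j|x-y|\le2^{\eta(k-j)}$, then $2^{jn}\lesssim2^{\eta\K(k-j)}\Phi_j^\K(x-y)$, and \eqref{eq:uniform} gives \eqref{eq:low}. Otherwise we estimate \eqref{eq:G} without integrating by parts. By \eqref{eq:phi}, Lemma~\ref{lem:size}, \eqref{eq:conv} and \eqref{eq:tail},
\begin{align*}
2^{-km}|G_{jk}(x,y)|&\lesssim\Phi_j^a*\Phi_k^\K(x-y)\lesssim\Phi_j^a(x-y)+\Phi_k^\K(x-y)\\
&\lesssim\big(2^{-(k-j)\eta(a-\K)}+2^{-(k-j)(\K-n)}\big)\,\Phi_j^\K(x-y),
\end{align*}
which again gives \eqref{eq:low}.
\end{proof}

\subsection{Boundedness on distribution spaces}\label{sec: main}

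Throughout, $0<p,q\le\infty$, with $p<\infty$ in the Triebel--Lizorkin case.

\begin{Theorem}[Boundedness of pseudo-multipliers]\label{th:main}
Let $m\in\RR$, $0\le\delta\le1$, $\K,\N\in\NN$ and $\sigma\in\SM^{m,\K,\N}_\delta$. Suppose that $\K>n_{p,q}$, that $\alpha<\N$, and that one of the following holds:
\begin{enumerate}[\upshape(a)]
\item $\alpha>n_{p,q}-n-(1-\delta)\N$;
\item $\sigma\in\CN^{m,M}$ for some $M\in\NN_0$, and $\alpha>n_{p,q}-\min\{\K,D\}$, with $D$ as in Definition~\ref{def:C}.
\end{enumerate}
Then $T_\sigma$ extends to a bounded operator from $A^{p,q}_{\alpha+m}(\LL)$ to $A^{p,q}_\alpha(\LL)$.
\end{Theorem}

The two theorems of Ly and Naibo are the following special cases.

\begin{Corollary}[{\cite[Theorems 4.5 and 4.6]{LN}}]\label{cor:LN}
Let $m\in\RR$ and $\K,\N\in\NN$. Then $T_\sigma$ extends to a bounded operator from $A^{p,q}_{\alpha+m}(\LL)$ to $A^{p,q}_\alpha(\LL)$ in each of the following situations:
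\begin{enumerate}[\upshape(i)]
\item $\sigma\in\SM^{m,\K,\N}_1$, $n_{p,q}-n<\alpha<\N$ and $\K>n_{p,q}$;
\item $M\in\NN_0$, $n_{p,q}-n-M-1<\alpha<\N$, $\K>\max\{n_{p,q},n+M\}$, and either $\sigma\in\SM^{m,\K,\N}_1\cap\CN^{m,M}$, or $\sigma\in\SM^{m,\K,\N}_\delta$ with $0\le\delta<1$ and $\N\ge2\big\lceil\frac{n+M+1}{2(1-\delta)}\big\rceil$.
\end{enumerate}
\end{Corollary}

\begin{proof}
Part (i) is Theorem~\ref{th:main}(a) with $\delta=1$. The first alternative in (ii) follows from Theorem~\ref{th:main}(b), since $\min\{\K,D\}\ge n+M+1$. The second follows from Theorem~\ref{th:main}(a), since $(1-\delta)\N\ge n+M+1>M+1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
Note that $\K>n_{p,q}\ge n$. Under either hypothesis, Theorem~\ref{th:AO} gives \eqref{eq:low} for some $\beta$ with $\alpha+\beta+n>n_{p,q}$. Choose $0<r<n/n_{p,q}$ so close to $n/n_{p,q}$ that $\K>n/r$ and
$$\ve:=\min\{\N-\alpha,\ \alpha+\beta+n-n/r\}>0.$$
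Let $f\in A^{p,q}_{\alpha+m}$. We integrate \eqref{eq:high} and \eqref{eq:low} against $|f_k(y)|$ and apply Lemma~\ref{lem:max}, with $\min\{j,k\}$ in place of $j$. For all $j,k$ this gives
\begin{equation}\label{eq:pointwise}
2^{j\alpha}|\vp_j(\LL)T_kf_k|\lesssim2^{-\ve|j-k|}\,\MM_r\big(2^{k(\alpha+m)}f_k\big).
\end{equation}

We define the extension by the series in \eqref{eq:decomp}, and first check that it converges. Take $\alpha'<\alpha$ that still satisfies the hypotheses. By \eqref{eq:pointwise} with $\alpha'$ in place of $\alpha$,
$$\|T_kf_k\|_{A^{p,q}_{\alpha'}}\lesssim2^{k(\alpha'+m)}\|f_k\|_{L^p}\le2^{-k(\alpha-\alpha')}\|f\|_{A^{p,q}_{\alpha+m}}.$$
With $s=\min\{1,p,q\}$, the functional $\|\cdot\|_X^s$ is subadditive. Hence $\sum_kT_kf_k$ converges in $A^{p,q}_{\alpha'}$, and so in $\sz'(\RR^n)$. Call its sum $T_\sigma f$.

Since $\vp_j(\LL)(x,\cdot)$ is a Schwartz function, we may apply $\vp_j(\LL)$ term by term. Put $f_k=0$ for $k\le0$. Then \eqref{eq:pointwise}, subadditivity and \eqref{eq:FS} give
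$$\|T_\sigma f\|_{A^{p,q}_\alpha}^s\lesssim\sum_{l\in\ZZ}2^{-\ve s|l|}\,\Big\|\big\{\MM_r\big(2^{(j+l)(\alpha+m)}f_{j+l}\big)\big\}_{j\ge1}\Big\|_X^s\lesssim\|f\|_{A^{p,q}_{\alpha+m}}^s.\qedhere$$
\end{proof}

\begin{Remark}\label{rem:cutoff}
The support $[\frac16,1]$ was chosen only for the sake of \eqref{eq:gGamma}, which is not needed when $\sigma=1$. The same proof therefore shows that the spaces do not depend on the cutoff. Let $\vp$ and $\widetilde\vp$ be smooth and supported in $[\frac1{16},1]$, as the cutoffs of \cite{LN} are in the variable $\lambda$. Suppose that the dilates $\vp(4^{-k}\cdot)$, $k\in\ZZ$, have no common zero in $(0,\infty)$, and put $\psi=\overline\vp/\sum_{k\in\ZZ}|\vp(4^{-k}\cdot)|^2$. Taking $T_k=\psi_k(\LL)$, and $\widetilde\vp_j(\LL)$ on the left of \eqref{eq:pointwise}, bounds the quasi-norm defined by $\widetilde\vp$ in terms of the one defined by $\vp$.
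\end{Remark}

\section{Applications}\label{sec: applications}

For $1<p<\infty$ one has $F^{p,2}_0(\LL)=L^p(\RR^n)$ with equivalent norms \cite{PX}. For $0<p\le1$, the space $F^{p,2}_0(\LL)$ is the Hermite local Hardy space $h^p(\LL)$ of \cite{LN}. Theorem~\ref{th:main}(a) with $m=\alpha=0$ and $q=2$ gives the following.

\begin{Corollary}[Lebesgue and Hardy spaces]\label{cor:Lp}
Let $0\le\delta<1$.
\begin{enumerate}[\upshape(a)]
\item If $\sigma\in\SM^{0,n+1,1}_\delta$, then $T_\sigma$ is bounded on $L^p(\RR^n)$ for $1<p<\infty$.
\item If $0<p\le1$ and $\sigma\in\SM^{0,\K,\N}_\delta$ with $\K>n/p$ and $(1-\delta)\N>n(1/p-1)$, then $T_\sigma$ is bounded on $h^p(\LL)$.
\end{enumerate}
\end{Corollary}

Part (a) shows that the $L^2$ boundedness assumed in \cite[Theorem 1.4]{BT} follows from the conditions imposed there on the symbol. In \cite{LN} that assumption is removed at the price of $2\lceil\frac{n+1}{2(1-\delta)}\rceil$ spatial derivatives. Ly \cite{Ly} asked whether fewer derivatives suffice, and proved $L^2$ boundedness with $\K=\lfloor n/2\rfloor+1$ and $\N=\lfloor2n/(1-\delta)\rfloor+1$, for symbols that may depend on the whole multi-index $\xi$. That result uses fewer differences than ours and is not contained in Corollary~\ref{cor:Lp}.

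\appendix

\section{An averaging estimate}

Definition~\ref{def:C} controls averages over balls of radius $\varrho(x)$. The next lemma, used in Case 3 of Theorem~\ref{th:AO}, passes to the scale $2^{-j}$.

\begin{Lemma}\label{lem:average}
If $\sigma\in\CN^{m,M}$ and $|\gamma|\le D$, then
$$\int\frac{|\partial_z^\gamma\sigma(z,\lambda)|^2}{(2^j+|z|)^{2|\gamma|}}\,\Phi_j^{n+1}(x-z)\,dz\lesssim(1+\sqrt\lambda)^{2m}.$$
\end{Lemma}

\begin{proof}
Put $s=(1+\sqrt\lambda)^{-m}\sigma(\cdot,\lambda)$. We first show that
\begin{equation}\label{eq:small}
\fint_{B(z,1/t)}|\partial^\gamma s|^2\lesssim t^{2|\gamma|}\qquad\text{if }t\ge1+|z|.
\end{equation}
Write $\varrho=\varrho(z)$, so that $t\varrho\ge1$. If $|\gamma|\ge n/2$, enlarging the ball to $B(z,\varrho)$ gives the bound $(t\varrho)^n\varrho^{-2|\gamma|}\le t^{2|\gamma|}$. If $|\gamma|<n/2$, then $D-|\gamma|>n/2$. By Definition~\ref{def:C}, the function $s(z+\varrho\,\cdot)$ has bounded norm in the Sobolev space $H^D(B(0,1))$. The Sobolev embedding theorem then gives $|\partial^\gamma s|\lesssim\varrho^{-|\gamma|}\le t^{|\gamma|}$ on $B(z,\varrho)$. This proves \eqref{eq:small}.

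Now partition $\RR^n$ into cubes $Q$ of side $2^{-j}$. Given $Q$, let $t=\sup_{z\in Q}(2^j+|z|)$, which is comparable to $2^j+|z|$ throughout $Q$. Cover $Q$ by $O((2^{-j}t)^n)$ balls of radius $1/t$ with centers in $Q$. By \eqref{eq:small},
$$\int_Q|\partial^\gamma s(z)|^2\,(2^j+|z|)^{-2|\gamma|}\,dz\lesssim|Q|.$$
The function $\Phi_j^{n+1}(x-\cdot)$ is comparable to a constant on each $Q$ and has bounded integral. Summing over $Q$ completes the proof.
\end{proof}

\end{document}
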